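# Rings of binary forms: resolvent curves in every degree, and an $n^{O(n)}$ bound on their number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wood proved that integral binary quartic forms parametrize quartic rings with a monogenized cubic resolvent. We extend this theorem to every base scheme and every degree $n\ge3$. The monogenized resolvent is replaced by a rational normal curve in $\mathbb P(R/\mathcal O)$ on which $x\wedge y\wedge xy$ vanishes. We then show that a ring of rank $n\ge4$ and nonzero discriminant comes from at most $(4n)^{7(n-2)}$ classes of integral binary forms. The previous general bound was $2^{5n^2}$. The bound for the number of monogenizations of an order likewise drops from $2^{O(n^2)}$ to $2^{O(n\log n)}$.

## 1. Introduction

To a binary form $f=f_0x^n+\dots+f_ny^n$ with root $\theta$, Birch and Merriman [BM] attached the ring $R_f$ with basis
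$$1,\qquad \zeta_k=f_0\theta^k+\dots+f_{k-1}\theta\quad(1\le k\le n-1).$$
Its structure constants are integer polynomials in the $f_i$. So $R_f$ is defined for every form over every ring, and $\operatorname{Disc}R_f=\operatorname{Disc}f$ (see [W2, §2]).

### Previous results

**Degree four.** Wood [W1, Theorem 1.1] gave a bijection between $\mathrm{GL}_2(\mathbb Z)$-classes of binary quartic forms and isomorphism classes of triples $(Q,C,\omega)$. Here $Q$ is a quartic ring, $C$ is a cubic resolvent in the sense of Bhargava [B1], and $\omega\in C/\mathbb Z$ generates $C$. O'Dorney [OD] matched stabilizers with automorphism groups. Over a general base, [W1, §6.3] treats only Gorenstein algebras, and proves one direction together with a partial converse over integral schemes.

**Higher degree.** Wood [W2] showed, over any base, that binary $n$-ic forms parametrize rings equipped with an auxiliary module and an exact sequence. She asked which rings occur [W2, §5].

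**Multiplicity.** Bérczes, Evertse and Győry [BEG] bounded the number of classes of forms with a given order by $2^{24n^3}$. Evertse and Győry [EG, Ch. 17] improved this to $2^{5n^2}$. A *monogenization* of $R$ is a class, under $\alpha\sim\pm\alpha+c$ with $c\in\mathbb Z$, of elements with $R=\mathbb Z[\alpha]$. Evertse [E1] bounded their number by $2^{4(n+5)(n-2)}$. To my knowledge these are the best bounds for general $n$. For $n=4$, Bhargava [B2] deduced much better ones from Wood's theorem.

### New results

Let $S$ be a scheme and $n\ge3$. Let $R$ be a *rank $n$ algebra*, that is, a commutative $\mathcal O_S$-algebra that is locally free of rank $n$. Put $E=R/\mathcal O_S$, and let $\mathbb P(E)$ be the bundle of lines in $E$.

A *rational normal curve* is a closed subscheme $X\subset\mathbb P(E)$ that, étale locally on $S$, is the image of $\mathbb P^1$ under
$$t\longmapsto \zeta(t)=\zeta_1t^{n-2}+\zeta_2t^{n-3}+\dots+\zeta_{n-1}$$
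for some basis $(\zeta_i)$ of $E$. We call such a basis a *frame* of $X$.

For sections $x,y$ of $E$, the element $x\wedge y\wedge xy\in\bigwedge^3E$ does not depend on the lifts to $R$ used to form $xy$.

**Definition.** A *resolvent curve* of $R$ is a rational normal curve $X\subset\mathbb P(E)$ such that $x\wedge y\wedge xy$ vanishes on $X\times_SX$.

A *genus zero curve* is a smooth proper morphism $\pi:X\to S$ with geometric fibres $\mathbb P^1$. We write $T_X$ for its relative tangent bundle. A *binary $n$-ic form over $S$* is a triple $(X,N,f)$, where $X$ is a genus zero curve, $N$ is a line bundle of fibre degree $n$, and $f\in H^0(X,N)$. Ordinary forms are the case $(X,N)=(\mathbb P^1,\mathcal O(n))$.

**Theorem A.** *For every $n\ge3$ and every scheme $S$ there is an equivalence of groupoids, compatible with base change,*
$$\{\text{binary $n$-ic forms over }S\}\ \simeq\ \{\text{rank $n$ algebras with a resolvent curve}\}.$$
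*It sends an ordinary form $f$ to $R_f$, with the curve framed by $\zeta_1,\dots,\zeta_{n-1}$.*

*In particular, integral binary $n$-ic forms, up to $\mathrm{GL}_2(\mathbb Z)$ and sign, are in discriminant-preserving bijection with isomorphism classes of pairs $(R,X)$ over $\mathbb Z$. If $\operatorname{Disc}R\neq0$, the resolvent curves of $R$ are exactly the rational normal curves over $\mathbb Z$ that pass through the $n$ primitive idempotents of $R\otimes\mathbb C$.*

This characterizes the rings of binary forms without an auxiliary module. For $n=3$ the only resolvent curve is $\mathbb P(E)$, and we recover the Delone–Faddeev correspondence.

For $n=4$, call a line subbundle $L\subset C/\mathcal O_S$ *monogenizing* if its local generators generate the cubic algebra $C$.

**Theorem B.** *Let $S$ be any scheme. Let $Q$ denote a quartic algebra over $S$ and $C$ a cubic resolvent of $Q$.*

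1. *Triples $(Q,C,L)$ with $L$ monogenizing are equivalent to binary quartic forms $(X,N,f)$ over $S$.*
2. *Triples $(Q,C,\omega)$, where $\omega\in H^0(S,C/\mathcal O_S)$ generates $C$, are equivalent to pairs $(X,f)$, where $X$ is a genus zero curve and $f\in H^0(X,T_X^{\otimes2})$. Over $\mathbb Z$ this is Wood's bijection.*
3. *Let $K$ be a number field, and let $\mathrm{GL}_2(\mathcal O_K)$ act on ordinary quartic forms by $f\mapsto(\det\gamma)^{-2}f\circ\gamma$. The map from orbits to isomorphism classes of triples $(Q,C,\omega)$ over $\mathcal O_K$ is bijective if and only if $K$ has odd class number and at most one real place.*

No Gorenstein, integrality or characteristic hypothesis is needed. The forms considered in [W1, §6.3] are those for which $X$ is the projectivization of a vector bundle. So the Brauer class of $X$ is the exact obstruction to a triple coming from one of those forms.

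**Theorem C.** *Let $R$ be a ring of rank $n\ge4$ over $\mathbb Z$ with nonzero discriminant.*

1. *$R$ has at most $\frac12(4n)^{7(n-2)}$ resolvent curves. Hence at most $(4n)^{7(n-2)}$ $\mathrm{GL}_2(\mathbb Z)$-classes of forms $f$ satisfy $R_f\cong R$.*
2. *$R$ has at most $(4n+4)^{7(n-1)}$ monogenizations.*

Part 1 improves the previous bound for every $n\ge5$, and part 2 does so for every $n\ge6$. The ring $R$ need not be a domain.

## 2. Proof of Theorem A

We first work over a ring $A$, writing a form as the polynomial $f(t)=f(t,1)$. In $R_f[t]$ put
$$g(t)=f_0t^{n-1}+\sum_{k=1}^{n-1}(\zeta_k+f_k)\,t^{n-1-k}.$$
For the universal form, $g(t)=f(t)/(t-\theta)$. Hence, for every form,
$$(t-s)\,g(s)g(t)=f(t)g(s)-f(s)g(t).\tag{1}$$
Since $t-s$ is not a zero divisor, (1) shows that $\zeta_1,\dots,\zeta_{n-1}$ frame a resolvent curve.

Dividing (1) by $t-s$ and setting $s=t$ gives
$$g^2=f'g-fg',\qquad\text{so}\qquad \zeta(t)^2\equiv-f(t)\,\zeta'(t)\pmod{A[t]+A[t]\zeta(t)}.\tag{2}$$
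The vectors $\zeta(t),\zeta'(t)$ are part of a basis of $E[t]$. So (2) recovers $f$ from the algebra and the frame.

**Lemma 1.** *Let $R,R'$ be rank $n$ algebras over $A$, with $n\geq 3$ and $R/A$ free.*

(a) *A linear isomorphism $u:R\to R'$ with $u(1)=1$ and $u(xy)-u(x)u(y)\in A$ for all $x,y$ is an algebra isomorphism.*

(b) *An algebra automorphism of $R$ that is trivial on $R/A$ is the identity.*

*Proof.* (a) Transport the product of $R'$ to $R$, where it takes the form $xy+b(x,y)$ with $b(x,y)\in A$ and $b(1,y)=0$. Associativity gives $b(x,y)z\equiv b(y,z)x\pmod A$. Taking $x,z$ to lift distinct basis vectors of $R/A$ gives $b=0$.

(b) Write the automorphism as $x\mapsto x+\ell(x)$ with $\ell(x)\in A$. Then $\ell(x)y+\ell(y)x\equiv0\pmod A$, and the same argument gives $\ell=0$. ∎

**Proposition 2.** *Suppose $\zeta_1,\dots,\zeta_{n-1}\in R/A$ frame a resolvent curve. Then there are a unique form $f$ and a unique isomorphism $R_f\cong R$ matching the frames.*

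*Proof.* Uniqueness follows from (2) and Lemma 1(b).

For existence, lift the $\zeta_i$ to $R$. Congruences below are in $E[s,t]$. Put $\xi=(\zeta(s)-\zeta(t))/(s-t)$. The last two coordinates of $\zeta(t)$ and $\xi$ are $(t,1)$ and $(1,0)$, so these two vectors are part of a basis of $E[s,t]$.

Cancelling $s-t$ in the hypothesis gives $\xi\wedge\zeta(t)\wedge\zeta(s)\zeta(t)=0$. So $\zeta(s)\zeta(t)$ lies in the span of $\xi$ and $\zeta(t)$, and
$$(t-s)\zeta(s)\zeta(t)\equiv a(s,t)\zeta(s)-b(s,t)\zeta(t)$$
for some $a,b\in A[s,t]$. These are unique, because $\zeta(s)$ and $\zeta(t)$ are linearly independent. Exchanging $s$ and $t$ therefore gives $b(s,t)=a(t,s)$.

Wedge the congruence with $\zeta(t)$ and take the coefficient of $\zeta_1\wedge\zeta_2$. This shows that $a(s,t)(st)^{n-3}(s-t)$ has degree at most $n-1$ in $s$ and at most $2n-3$ in $t$. Hence $\deg_sa\le1$ and $\deg_ta\le n-1$. We can therefore write
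$$a(s,t)=f(t)+(s-t)c(t),$$
where $\deg f\le n$, $\deg c\le n-1$, and the $t^{n-1}$-coefficient of $c$ equals the $t^n$-coefficient $f_0$ of $f$.

Put $\tilde g=\zeta+c$. Then $\tilde g=f_0t^{n-1}+\sum_k g_kt^{n-1-k}$, where $g_k\in R$ lifts $\zeta_k$. Substitution gives
$$(t-s)\tilde g(s)\tilde g(t)\equiv f(t)\tilde g(s)-f(s)\tilde g(t).$$
This congruence determines every product $g_ig_j$ modulo $A$. Comparing with (1), we see that the linear map $R_f\to R$ given by $1\mapsto1$ and $\zeta_k+f_k\mapsto g_k$ is multiplicative modulo $A$. By Lemma 1(a) it is an algebra isomorphism. ∎

### Passing to an arbitrary base

Étale locally, a genus zero curve with a line bundle of degree $d$ is $(\mathbb P^1,\mathcal O(d))$. So pairs $(E,X)$, with $X\subset\mathbb P(E)$ a rational normal curve, are equivalent to pairs $(X,N)$ with $N$ of degree $n$. The two functors are
$$N=T_X(1),\qquad E=\bigl(\pi_*(N\otimes T_X^{-1})\bigr)^\vee.$$
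Frames correspond to isomorphisms $(X,N)\cong(\mathbb P^1,\mathcal O(n))$.

Given $R$, the rule $x\mapsto-x^2\bmod(1,x)$ defines a map $\mathcal O(-2)\to E/\mathcal O(-1)$ on $\mathbb P(E)$. This is a section of $T_{\mathbb P(E)}(1)$. If $X$ is a resolvent curve, Proposition 2 and (2) show that its restriction to $X$ lies in $T_X(1)=N$. In a frame, this restriction is the form $f$ of Proposition 2. We obtain a functor $(R,X)\mapsto(X,N,f)$ that commutes with base change.

Now fix $(X,N,f)$, and hence $E$. Consider algebras $R$ with an identification $R/\mathcal O_S=E$ for which $X$ is a resolvent curve with section $f$. By (1), (2) and Proposition 2, such an algebra exists étale locally and is unique up to unique isomorphism. By étale descent the same holds over $S$. So the functor is an equivalence.

Over $\mathbb Z$, every $(X,N)$ is isomorphic to $(\mathbb P^1,\mathcal O(n))$, because $\operatorname{Br}(\mathbb Z)=0$ and projective $\mathbb Z$-modules are free. The automorphisms of this pair act by $f\mapsto\pm f\circ\gamma$ with $\gamma\in\mathrm{GL}_2(\mathbb Z)$. This gives the stated bijection.

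For a curve over $\mathbb Z$, the vanishing of $x\wedge y\wedge xy$ can be tested over $\mathbb C$. So the next lemma completes the proof of Theorem A. Its second assertion is classical; compare [K].

**Lemma 3.** *The resolvent curves of $\mathbb C^n$ are the rational normal curves through the classes of the primitive idempotents $e_1,\dots,e_n$. Such a curve is determined by the cross ratios of these $n$ points on it.*

*Proof.* Give a resolvent curve a frame with $f_0\ne0$. Then $f$ has distinct roots $\theta_i$, and $g(t)=(f(t)/(t-\theta_i))_i$. Thus $g(\theta_i)=f'(\theta_i)e_i$, and the curve passes through $[e_i]$ at $t=\theta_i$. Every tuple of distinct numbers $\theta_i$ occurs in this way.

Two rational normal curves through the $[e_i]$ with the same cross ratios differ by a projective transformation fixing every $[e_i]$. These are $n$ points in general position in $\mathbb P^{n-2}$, so the transformation is the identity. Both assertions follow. ∎

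## 3. Proof of Theorem B

We recall the definition from [B1, W3]. Put $E=Q/\mathcal O_S$ and $U=C/\mathcal O_S$. A cubic resolvent comes with a quadratic map $\phi:E\to U$ and an isomorphism $\delta:\bigwedge^3E\to\bigwedge^2U$ such that
$$\delta(x\wedge y\wedge xy)=\phi(x)\wedge\phi(y).\tag{3}$$
The algebra $C$ is required to be the cubic algebra of the binary cubic form $\operatorname{Det}\phi$. Isomorphisms respect $\phi$ and $\delta$.

Thus $(U,\phi,\delta)$ determines $C$ up to unique isomorphism. In local bases, $\omega\wedge\omega^2$ is, up to a unit, the half-discriminant $4\det$ of the ternary quadratic form $\omega\wedge\phi$. In every characteristic, a conic is smooth exactly when its half-discriminant is invertible. Hence $L$ is monogenizing if and only if
$$X_L=\{x\in\mathbb P(E):\phi(x)\in L\}$$
is a smooth conic. In that case (3) shows that $X_L$ is a resolvent curve.

**Part 1.** By Theorem A, it suffices to show that every resolvent curve $X$ of $Q$ is $X_L$ for a pair $(C,L)$ that is unique up to unique isomorphism. By descent and Proposition 2, we may assume that $S=\operatorname{Spec}A$ and that $Q=R_f$ with its standard frame. Then $X$ is the conic $q=x_2^2-x_1x_3=0$. Write
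$$x\wedge y\wedge xy=[x,y]\,\zeta_1\wedge\zeta_2\wedge\zeta_3.$$

Extend $q_0=q$ to a basis $q_0,\dots,q_5$ of the ternary quadratic forms, where $q_1,\dots,q_5$ restrict on $X$ to $1,t,\dots,t^4$. Write $[x,y]=\sum c_{ab}\,q_a(x)q_b(y)$. The matrix $(c_{ab})$ is alternating, since it is skew-symmetric for the universal form over $\mathbb Z[f_0,\dots,f_4]$. Vanishing on $X\times X$ says that $c_{ab}=0$ for $a,b\ge1$. Therefore
$$[x,y]=B(x)q(y)-q(x)B(y)\tag{4}$$
for some quadratic form $B$, and the solutions $B$ form exactly one coset of $Aq$.

For existence, take
$$U=A\omega\oplus A\eta,\quad L=A\omega,\quad \phi=B\omega+q\eta,\quad \delta(\zeta_1\wedge\zeta_2\wedge\zeta_3)=\omega\wedge\eta.\tag{5}$$
Then (3) is (4), and $X_L=X$.

Conversely, suppose $X_L=X$. Then $\phi\bmod L=q\bar\eta$ for a unique generator $\bar\eta$ of $U/L$. Next, $\delta$ determines the generator $\omega$ of $L$ as in (5). Each lift $\eta$ of $\bar\eta$ puts the data in the form (5), with $B$ a solution of (4). Replacing $\eta$ by $\eta+c\omega$ replaces $B$ by $B-cq$. So exactly one lift gives a prescribed solution $B$. This is the required uniqueness.

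**Part 2.** The normal bundle of $X_L$ is $\mathcal O(2)\otimes\pi^*(U/L)$. Adjunction and $\delta$ give a canonical isomorphism
$$T_X\cong\mathcal O_X(1)\otimes\pi^*\bigl(\textstyle\bigwedge^3E\otimes(U/L)^{-1}\bigr)\cong\mathcal O_X(1)\otimes\pi^*L.$$
In the model (5) this isomorphism is defined over $\mathbb Z$. So we can fix its sign so that $\partial_t$ corresponds to the map $\zeta(t)\mapsto\omega$. We get $N\cong T_X^{\otimes2}\otimes\pi^*L^{-1}$. Generators of $L$ therefore correspond to isomorphisms $N\cong T_X^{\otimes2}$, which proves the equivalence.

To compare with Wood's map, differentiate (2) for the universal form. This gives $\zeta\zeta'\equiv-f\zeta_1$ modulo the span of $1,\zeta,\zeta'$. Since $q(\zeta)=0$ and $q(\zeta')=1$, equation (4) gives $B(\zeta(t))=[\zeta,\zeta']=f(t)$. Thus
$$B\equiv f_0x_1^2+f_1x_1x_2+f_2x_2^2+f_3x_2x_3+f_4x_3^2\pmod q.$$
In the basis $\zeta_3,\zeta_1,\zeta_2$, the pair $(q,B)$ is Wood's pair $(A_0,B_f)$. Finally, $\operatorname{Aut}\mathbb P^1=\mathrm{PGL}_2$ acts on $H^0(T^{\otimes2})$ by $(\det\gamma)^{-2}f\circ\gamma$. Over $\mathbb Z$ this is the usual action of $\mathrm{GL}_2(\mathbb Z)$.

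**Part 3.** By part 2, the map is surjective exactly when every genus zero curve over $\mathcal O_K$ is $\mathbb P^1$.

If $K$ has two real places, take a maximal order in the quaternion algebra ramified at exactly those places. It is an Azumaya algebra, and its Severi–Brauer curve is nontrivial.

If $K$ has at most one real place, then $\operatorname{Br}(\mathcal O_K)=0$ by class field theory. Every genus zero curve is then $\mathbb P(\mathcal O_K\oplus\mathfrak a)$ for an ideal $\mathfrak a$. This curve is trivial exactly when the class of $\mathfrak a$ is a square. So surjectivity is equivalent to the stated conditions.

The cokernel of $\mathrm{GL}_2(\mathcal O_K)\to\mathrm{PGL}_2(\mathcal O_K)$ embeds in $\operatorname{Pic}(\mathcal O_K)[2]$. So odd class number also gives injectivity. ∎

## 4. Two height inequalities

Let $h$ be the absolute logarithmic height on $\mathbb P^2(\overline{\mathbb Q})$. Points with nonzero coordinates are multiplied coordinatewise.

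The next lemma adapts the inequalities of Beukers and Schlickewei [BS]. The idea of widening gaps with an auxiliary prime appears in Bombieri and Schmidt [BoS].

**Lemma 4.** *Let $P$ and $P'$ each have nonzero algebraic coordinates with sum zero.*

(a) *Suppose $P\ne P'$ and $P'/P=(u_1:u_2:1)$, where $u_1,u_2$ are algebraic units congruent to $1$ modulo a rational prime $p$. Then*
$$h(P)+\log(p/2)\le h(P'/P).$$

(b) *For every integer $m\ge1$,*
$$m\,h(P)\le h(P'/P^{2m+1})+(3m+1)\log2.$$

*Proof.* (a) The point $P$ is orthogonal to $(1,1,1)$ and to $(u_1,u_2,1)$. So $P=(u_2-1:1-u_1:u_1-u_2)$. In these coordinates the finite places contribute at most $-\log p$ to $h(P)$. The infinite places contribute at most $\log2+h(P'/P)$.

(b) Write $P=(x_1:x_2:x_3)$ with $x_1=w_2-w_3$, $x_2=w_3-w_1$ and $x_3=w_1-w_2$. Put $\Pi=\prod_i(z-w_i)$, and define vectors $\mathbf A,\mathbf B$ by
$$A_i=\Bigl(\frac{x_1x_2x_3}{x_i}\Bigr)^{2m+1}\operatorname{Res}_{w_i}\frac{dz}{\Pi^{m+1}},\qquad B_i=\Bigl(\frac{x_1x_2x_3}{x_i}\Bigr)^{2m+1}\operatorname{Res}_{w_i}\frac{(z-w_1)\,dz}{\Pi^{m+1}}.$$
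By the residue theorem, both are orthogonal to $P^{2m+1}$.

They are linearly independent. Indeed, if $(\lambda+\mu z)\,dz/\Pi^{m+1}$ has no residues, it equals $dH$ for a rational function $H$ with $H(\infty)=0$. This $H$ has at most $3m$ poles and vanishes to order at least $3m+1$ at $\infty$. So $H=0$.

To bound their heights, let $a,b$ be the two differences $w_i-w_j$ with $j\neq i$. For $d\le m$, the coefficient of $u^d$ in $(ab)^{2m+1}\bigl((u+a)(u+b)\bigr)^{-m-1}$ is
$$(-1)^d\sum_{r+s=d}\binom{m+r}{r}\binom{m+s}{s}a^{m-r}b^{m-s}.$$
Take $d=m$ and $d=m-1$. It follows that $A_i$ and $B_i$ are integral forms in $x_1,x_2,x_3$ of degrees $m$ and $m+1$. The absolute values of their coefficients sum to at most $\binom{3m+1}{m}+\binom{3m}{m-1}\le2^{3m}$. Hence
$$h(\mathbf A),\ h(\mathbf B)\le(m+1)h(P)+3m\log2.$$

The vector $P'/P^{2m+1}$ is also orthogonal to $P^{2m+1}$. At least one of $\mathbf A,\mathbf B$ is not proportional to it, and the cross product of those two vectors represents $P^{2m+1}$. Therefore
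$$(2m+1)h(P)\le\log2+h(P'/P^{2m+1})+(m+1)h(P)+3m\log2.\qquad∎$$

## 5. Proof of Theorem C

As in [BEG, EG], we study the cross ratios of the roots, which the ring determines up to units. Counting inside a group of units costs a factor exponential in its rank, and here that rank can be of order $n^2$. We avoid this cost as follows. Up to an error $O(\log n)$, the logarithmic sizes of all the cross ratios are described by one tree with $n-2$ edge lengths. A congruence modulo a prime of size $n^{O(1)}$ absorbs the error.

Let $\sigma_1,\dots,\sigma_n:R\to\mathbb C$ be the ring homomorphisms. Let $\Omega\subset\mathbb C$ be the field generated by their images. The group $G=\operatorname{Gal}(\Omega/\mathbb Q)$ acts on indices by $\sigma_{\gamma i}=\gamma\sigma_i$. Fix a prime $p$ with
$$2n^{9/2}<p\le4n^{9/2}.$$

### Step 1. Cross ratios at the finite places

For each resolvent curve $X$, choose a frame whose form satisfies $|f_0|_p=\max_j|f_j|_p$. This is possible because a nonzero form of degree $n<p$ does not vanish on all of $\mathbb P^1(\mathbb F_p)$.

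Put $\alpha=\zeta_1=f_0\theta\in R$, $\theta_i=\sigma_i\theta$ and $z_i=\sigma_i\alpha$. For an ordered quadruple $J=(i,j,k,l)$ of distinct indices, put
$$P_J(X)=\bigl((z_i-z_j)(z_k-z_l):(z_i-z_k)(z_l-z_j):(z_i-z_l)(z_j-z_k)\bigr).$$
The coordinates are nonzero and sum to zero, and $\gamma P_J=P_{\gamma J}$. By Lemma 3, the curve $X$ is determined by the $n-3$ points $P_{(1,2,3,l)}(X)$ with $4\le l\le n$.

**Lemma 5.** (a) *For each finite place $v$ of $\Omega$, the triple $|P_J(X)|_v$, up to scaling, does not depend on $X$.*

(b) *Suppose the elements $\alpha,\alpha'$ attached to $X,X'$ span the same line in $(R/\mathbb Z)\otimes\mathbb F_p$. Then $P_J(X')/P_J(X)=(u_1:u_2:1)$ with units $u_i\equiv1\pmod p$.*

*Proof.* (a) This is the argument of [E2, §2]. Put $d_{ij}=\max_{x\in R}|\sigma_ix-\sigma_jx|_v$, which depends only on $R$. It is the Gauss norm of
$$\sigma_ig-\sigma_jg=\frac{(\theta_i-\theta_j)f(t)}{(t-\theta_i)(t-\theta_j)}.$$
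By Gauss's lemma,
$$d_{ij}=\frac{|f|_v\,|\theta_i-\theta_j|_v}{\max(1,|\theta_i|_v)\max(1,|\theta_j|_v)}.$$
So $|P_J|_v$ is proportional to $(d_{ij}d_{kl},\,d_{ik}d_{jl},\,d_{il}d_{jk})$.

(b) The $u_i$ are units by (a). For $v\mid p$, our choice of frame makes the $\theta_i$ integral at $v$, and gives $d_{ij}=|z_i-z_j|_v$. Write $\alpha'=a\alpha+b+p\beta$ with $a,b\in\mathbb Z$, $p\nmid a$ and $\beta\in R$. Then $(z_i'-z_j')/(z_i-z_j)\equiv a\pmod{p\mathcal O_v}$ for all $i\ne j$. The claim follows. ∎

### Step 2. A tree at the infinite place

Start with the singletons in $\{1,\dots,n\}$. Repeatedly merge two current sets whose corresponding sets of points $z_i$ are at minimal distance. This is single-linkage clustering, and it produces a rooted binary tree.

Let $D_I$ be the distance at which the set $I$ is formed. These distances do not decrease during the process. If $I$ is the smallest set in the tree containing two distinct indices $i$ and $j$, then
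$$D_I\le|z_i-z_j|\le(n-1)D_I.$$
The upper bound holds because $I$ is connected by $|I|-1$ links of length at most $D_I$.

Let $\mathcal T$ consist of the $n-2$ sets in the tree other than the leaves and the root. For $I\in\mathcal T$, put $y_I=\log(D_{\mathrm{parent}(I)}/D_I)\ge0$. Then, for a constant $c$,
$$\log|z_i-z_j|=c-\sum_{I\in\mathcal T,\ I\ni i,j}y_I+r_{ij},\qquad 0\le r_{ij}\le\log(n-1).$$
After increasing each $y_I$ slightly, we may assume that all $y_I>0$ and $0\le r_{ij}\le\log n$.

On $V=\mathbb R^3/\mathbb R(1,1,1)$ define
$$\nu(a)=\max_ia_i-\tfrac13(a_1+a_2+a_3).$$
This function is nonnegative, subadditive and positively homogeneous, and it satisfies $\nu(-a)\le2\nu(a)$. Put $\Lambda=\frac43\log n$. Then in $V$,
$$\log|P_J|=\sum_{I\in\mathcal T}y_I\,a_{I,J}+r_J,\qquad \nu(\pm r_J)\le\Lambda.\tag{6}$$
Here $a_{I,J}=0$ unless $|I\cap J|=2$. In that case $a_{I,J}$ is minus the coordinate vector belonging to the pairing $\{I\cap J,\ J\setminus I\}$, and $\nu(a_{I,J})=\frac13$.

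Any two sets in $\mathcal T$ are nested or disjoint. So, for fixed $J$, all the nonzero $a_{I,J}$ are equal. At least one is nonzero: since the tree is binary, a minimal set in it that meets $J$ in two or more elements meets it in exactly two.

### Step 3. Types

Put $\rho=41/40$ and $M=1+\lceil\log(2n^5)/\log\rho\rceil$. Using $1/\log\rho<40.5$, $\log n\le(2/e)\sqrt n$ and $n\ge4$, we get
$$M+1\le165\sqrt n.$$

Order $\mathcal T$ as $I_1,\dots,I_{n-2}$ so that the numbers $y_j=y_{I_j}$ are nonincreasing. Define integers $b_j$ by $\rho^{b_j}\le y_j<\rho^{b_j+1}$. The *type* of $X$ consists of:

- the line spanned by $\alpha$ in $(R/\mathbb Z)\otimes\mathbb F_p$;
- the tree, with the ordering $I_1,\dots,I_{n-2}$;
- the $n-3$ numbers $\min(M,\,b_j-b_{j+1})$.

There are fewer than $2p^{n-2}$ lines. There are $(2n-3)!!$ rooted binary trees on $n$ labelled leaves. The inequality of arithmetic and geometric means gives $(2n-3)!!\le n^{n-2}$ and $(n-2)!\le(n/2)^{n-2}$. So the number of types is at most
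$$2p^{n-2}\,(n^2/2)^{n-2}\,(M+1)^{n-3}.\tag{7}$$

### Step 4. Counting within a type

**Proposition 6.** *Fix $J$. As $X$ runs over the curves of one type, $P_J(X)$ takes at most $11$ values.*

*Proof.* For $w=(w_\gamma)\in V^G$ put $\|w\|=|G|^{-1}\sum_\gamma\nu(w_\gamma)$. This is subadditive and positively homogeneous, and $\|{-w}\|\le2\|w\|$.

By the product formula, the height of a point $P$ with nonzero coordinates is the usual weighted sum of $\nu(\log|P|_v)$ over all places. Therefore
$$h(P_J(X))=F+\|w(X)\|,\qquad w(X)=\bigl(\log|P_{\gamma J}(X)|\bigr)_{\gamma\in G}.$$
Here $F\ge0$ is the contribution of the finite places. By Lemma 5(a), it does not depend on $X$.

*The vectors $w(X)$ lie near one ray.* Put $a_j=(a_{I_j,\gamma J})_\gamma$ and $c_j=\|a_j\|$. By Step 2, $\|\cdot\|$ is additive on nonnegative combinations of the $a_j$, and some $a_j$ is nonzero. The $G$-orbit of the set underlying $J$ has at most $\binom n4\le n^4/24$ elements. So either $a_j=0$, or
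$$8/n^4\le c_j\le1/3.$$

Let $j_0$ be the first index with $a_{j_0}\ne0$. Let $j_1$ be the first index $j\ge j_0$ with $b_j-b_{j+1}\ge M$, or $j_1=n-2$ if there is none. Define
$$\tau=\tau(X)=\sum_{j=j_0}^{j_1}c_j\rho^{b_j}>0,\qquad \mathbf e=\tau^{-1}\sum_{j=j_0}^{j_1}\rho^{b_j}a_j.$$
The type determines $j_0$, $j_1$ and the differences $b_j-b_{j_0}$ in this range. So $\mathbf e$ is the same for all curves of the type, and $\|\mathbf e\|=1$.

The remainder $\mathbf d=\sum_jy_ja_j-\tau\mathbf e$ is a nonnegative combination of the $a_j$. The indices $j_0\le j\le j_1$ contribute at most $(\rho-1)\tau=\tau/40$ to $\|\mathbf d\|$. The later indices contribute at most
$$\frac n3\,\rho^{1-M}\rho^{b_{j_0}}\le\frac n3\cdot\frac1{2n^5}\cdot\frac{n^4\tau}8=\frac\tau{48}.$$
By (6), we obtain
$$w(X)=\tau\mathbf e+\mathbf d+\mathbf r,\qquad\|\mathbf d\|\le\tau/20,\qquad\|\pm\mathbf r\|\le\Lambda.$$

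Write $P=P_J(X)$. Additivity gives $\|\tau\mathbf e+\mathbf d\|\ge\tau$, so
$$h(P)\ge F+\tau-\Lambda.\tag{8}$$
Let $X'$ have the same type, with associated $P'$ and $\tau'$. For an integer $k\ge1$ with $\tau'\ge k\tau$, subadditivity gives
$$h(P'/P^k)\le2(k-1)F+(\tau'-k\tau)+\frac{\tau'+2k\tau}{20}+(k+1)\Lambda.\tag{9}$$
The first term bounds the contribution of the finite places, by Lemma 5(a) and $\nu(-a)\le2\nu(a)$.

Put $W=F+\frac12\log n$.

*Distinct values are far apart.* Suppose $P\ne P'$ and $\tau\le\tau'$. Combine Lemmas 5(b) and 4(a) with (8), and with (9) for $k=1$. This gives
$$1.05\,\tau'\ge1.9\,\tau+F+\log(p/2)-3\Lambda\ge1.9\,\tau+W.$$
In particular,
$$\tau'\ge1.8\,\tau\qquad\text{and}\qquad\tau'+W\ge1.8\,(\tau+W).\tag{10}$$

*Large values are not too far apart.* Suppose $\tau'\ge17\tau$. Choose $m\ge8$ with $(2m+1)\tau\le\tau'<(2m+3)\tau$. By (9),
$$h(P'/P^{2m+1})\le4mF+2\tau+\frac{6m+5}{20}\,\tau+(2m+2)\Lambda.$$
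Insert this and (8) in Lemma 4(b), and divide by $m\ge8$:
$$F+\tau-\Lambda\le4F+0.6\,\tau+\tfrac94\Lambda+\tfrac{25}8\log2.$$
Since $\log2\le\frac12\log n$, we get $0.4\,\tau\le3F+6\log n\le12W$. Thus
$$\tau'\ge17\tau\quad\Longrightarrow\quad\tau\le30W.\tag{11}$$

Now suppose there are twelve distinct values. Choose one curve for each, ordered so that $\tau_1\le\dots\le\tau_{12}$. By (10),
$$\tau_7\ge(1.8^6-1)W>30W,\qquad \tau_{12}\ge1.8^5\,\tau_7>17\tau_7.$$
This contradicts (11). ∎

### Step 5. Conclusion

A resolvent curve is determined by $n-3$ of the points $P_J$. So each type contains at most $11^{n-3}$ curves. By (7), the number of resolvent curves is at most
$$\Bigl(4n^{9/2}\cdot\frac{n^2}2\cdot165\sqrt n\cdot11\Bigr)^{n-2}=(3630\,n^7)^{n-2}\le\tfrac12(4n)^{7(n-2)}.$$
By Theorem A, each curve accounts for at most two $\mathrm{GL}_2(\mathbb Z)$-classes, those of $f$ and $-f$. This proves part 1.

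For part 2, put $R^+=\mathbb Z\times R$, and identify $R^+/\mathbb Z$ with $R$ by $(a,r)\mapsto r-a$. Suppose $R=\mathbb Z[\alpha]$, and let $\chi$ be the characteristic polynomial of $\alpha$. The coefficients of $\chi(t)/(t-\alpha)$ form a basis of $R$. So they frame a rational normal curve in $\mathbb P(R^+/\mathbb Z)$.

This curve passes through the $n+1$ primitive idempotents of $R^+\otimes\mathbb C$, at $t=\infty$ and $t=\sigma_i\alpha$. By Theorem A it is a resolvent curve of $R^+$.

If $\alpha'$ gives the same curve, the two parametrizations differ by an automorphism of $\mathbb P^1_{\mathbb Z}$ that fixes $\infty$ and sends each $\sigma_i\alpha$ to $\sigma_i\alpha'$. Hence $\alpha'=\pm\alpha+c$ with $c\in\mathbb Z$. So the monogenizations of $R$ inject into the resolvent curves of $R^+$, and part 1 in rank $n+1$ finishes the proof. ∎
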